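\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\OF}{\mathcal{O}_\F}
\newcommand{\HU}{\mathcal{H}_{\mathrm U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hlf}[2]{\langle #1,#2\rangle}
\newcommand{\dm}{\,\frac{du\,dv}{v^2}}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\title{A Short Construction of Borcherds Products on Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

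\begin{document}
\maketitle

\section*{Abstract}
We give a short proof of Hofmann's theorem, which lifts weakly holomorphic modular forms to automorphic forms on $\mathrm U(1,m)$ with Heegner divisors and infinite product expansions. The proof starts from the usual theta integral but does not quote Borcherds' theorem. It needs no reduction to smaller lattices, no evaluation of theta lifts for Lorentzian or definite lattices, and no theorem of Margulis. The existence of the Weyl vectors follows from one commutator relation. Their rationality and the finite order of the multiplier system both follow from the transformation law of Jacobi's theta function.

\noindent 2020 \textit{Mathematics Subject Classification:} 11F27, 11F55.\\
\textit{Key words and phrases:} Borcherds product, unitary group, Weyl vector, multiplier system

\section{Introduction and statement of results}

Borcherds \cite{Bo95}, \cite{Bo98} discovered that the Fourier coefficients of a weakly holomorphic modular form occur as the exponents in a product expansion of an automorphic form on $\mathrm O(2,b)$. Hofmann \cite{Ho} carried this over to unitary groups of signature $(1,m)$. Our aim is a short and self-contained proof of his theorem.

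Let $\F\subset\C$ be an imaginary quadratic field with ring of integers $\OF$, and let $\delta$ be the square root of its discriminant with $\Im\delta>0$. Let $L$ be an even hermitian $\OF$-lattice of signature $(1,m)$, $m\ge1$. In this introduction only, suppose that $L$ is unimodular and contains isotropic vectors $\ell,\ell'$ with $\hlf{\ell'}{\ell}=\delta^{-1}$. The symmetric domain $\HU$ consists of the $z\in L\otimes_\Z\R$ with $\hlf zz>0$ and $\hlf z\ell=\delta^{-1}$. We write $e(x)=\exp(2\pi ix)$.

\begin{theorem}[Hofmann]
Let $f=\sum c(n)e(n\tau)$ be a weakly holomorphic modular form of weight $1-m$ for $\SL_2(\Z)$, with $c(n)\in\Z$ for $n\le0$. There is a meromorphic function $\Xi_f$ on $\HU$ such that:
\begin{enumerate}
\item $\Xi_f$ is automorphic of weight $c(0)/2$ for $\mathrm U(L)$, with a multiplier system of finite order.
\item Its divisor is $\frac12\sum_{n<0}c(n)\mathbf H(n)$, where $\mathbf H(n)$ is the Heegner divisor of index $n$.
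\item For each Weyl chamber $W$ and for large $\hlf zz$,
\[
\Xi_f(z)=C\,e\bigl(\delta\hlf z{\rho_f(W)}\bigr)\prod_{\lambda\in K,\ (\lambda,W)>0}\bigl(1-e(\delta\hlf z\lambda)\bigr)^{c(\hlf\lambda\lambda)},
\]
where $K\subset L$ is a Lorentzian $\Z$-lattice of rank $2m$, $\rho_f(W)\in K\otimes\Q$ and $|C|=1$.
\item $\Xi_{f+g}=\Xi_f\,\Xi_g$.
\end{enumerate}
\end{theorem}

We prove the general statement, \cite[theorem 8.1]{Ho}, for arbitrary even lattices and vector valued $f$, including its region of convergence. This is theorem \ref{thm:main} below.

The proof in \cite{Ho} pulls back theorem 13.3 of \cite{Bo98}. That theorem concerns a theta integral introduced by Harvey and Moore \cite{HM}, and it rests on a recursion. The theta function and the input form are transferred to a Lorentzian lattice and then to a definite one, and the resulting integrals are evaluated to produce the Weyl vectors. Kontsevich's account \cite{Ko} of the unimodular case follows the same course. Kudla \cite{Ku} unfolds along an isotropic plane instead, using the Kronecker limit formulas and a quadratic identity of Borcherds. The finite order of the multiplier system is a further step, based on a theorem of Margulis, see \cite{Bo00} and \cite[p.~87]{Br}.

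We keep the theta integral, Borcherds' way of reading off its singularities, and a single unfolding. The rest is replaced by three short arguments.
\begin{itemize}
\item With characteristics in $\R\ell$, the integrand is an $\SL_2(\Z)$-invariant function on $\Hp\times(\R/\Z)^2$. Its Fourier series is already a Poincar\'e series. No second Weil representation appears, and the width of the cusp plays no role.
\item The term that does not unfold is never evaluated. We only use that it is invariant under translations and homogeneous under dilations. A dilation is a commutator of translations at two cusps, and this forces the term to be piecewise linear.
\item Comparing the products at two orthogonal cusps shows both that the Weyl vectors are rational and that the multiplier system has finite order, for all $m\ge1$ at once.
\end{itemize}
The embedding is that of \cite{Ho}, written without coordinates. Two cusps are also played against each other in the usual proof of piecewise linearity, though only after the integral has been computed, see \cite[3.5]{Ko}. The product of theta functions in the third argument is the leading Fourier--Jacobi coefficient known from \cite{Bo95}, \cite{GN}, \cite{Ku}, and Ma \cite{Ma} joins cusps by chains of modular curves to generalize the Manin--Drinfeld theorem.

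Four results are quoted, and each is stated where it is used. They are the transformation law of Siegel's theta function, that of $\eta$ and $\vartheta_1$, McGraw's theorem on rational bases, and the finite generation of arithmetic groups.

Sections \ref{sec:spaces} and \ref{sec:weil} fix notation. Section \ref{sec:heeg} introduces the theta integral. The three arguments occupy sections \ref{sec:weyl}, \ref{sec:lift} and \ref{sec:cusps}, and the theorem is assembled in section \ref{sec:main}.

\section{Hermitian spaces, quadratic spaces and the embedding}\label{sec:spaces}

\paragraph{Hermitian lattices}
From now on $L$ is any $\OF$-lattice with a hermitian form of signature $(1,m)$, linear in the first argument, such that $q(\lambda)=\hlf\lambda\lambda\in\Z$ on $L$. Put $V_\Q=L\otimes_\Z\Q$ and $V=L\otimes_\Z\R$. The bilinear form $(x,y)=2\Re\hlf xy$ has signature $(2,2m)$. The symbol $\perp$ always refers to this form. Let $L'$ be the dual lattice and $\Gamma_L$ the subgroup of $\mathrm U(L)$ acting trivially on $L'/L$.

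By a \emph{cusp} we mean an isotropic vector $\ell\ne0$ with $L\cap\Q\ell=\Z\ell$. We assume that there is one. A non-degenerate rational quadratic space with an isotropic vector $x\neq0$ is spanned by isotropic vectors, since $y-q(y)x/(x,y)$ is isotropic whenever $(x,y)\ne0$.

\paragraph{The Siegel domain}
Given a cusp $\ell$ and an isotropic $\ell'\in L'$ with $\hlf{\ell'}\ell\ne0$, let
\[
\HU=\{z\in V\,;\ \hlf zz>0,\ \hlf z\ell=\hlf{\ell'}\ell\}.
\]
This is a convex domain. An element $\gamma\in\Gamma_L$ acts by $z\mapsto\gamma z/j(\gamma,z)$, with the automorphy factor $j(\gamma,z)=\hlf{\gamma z}\ell/\hlf z\ell$. As in \cite{Ho}, let $\zeta$ be whichever of $\delta/2$ and $(1+\delta)/2$ lies in $\OF$, and put
\[
e_2=\frac{\zeta}{\delta\hlf{\ell'}\ell}\,\ell',\qquad K=L\cap\ell^\perp\cap e_2^\perp .
\]
Then $(e_2,\ell)=1$ and $\ell^\perp=(K\otimes\R)\oplus\R\ell$.

\paragraph{The embedding}
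For $z\in V$ define $\alpha(z)\in V\otimes_\R\C$ by
\begin{equation}\label{eq:alpha}
(\alpha(z),x)=\hlf zx\qquad\text{for all }x\in V.
\end{equation}
The map $\alpha$ is $\C$-linear and commutes with unitary transformations. The real and imaginary parts of $w=\alpha(z)$ are the vectors $z/2$ and $-iz/2$ of $V$, so $(w,w)=0$ and $(w,\bar w)=\hlf zz$. Hence $\alpha$ maps the connected set $\hlf zz>0$ into one connected component $\cK$ of
\[
\{w\in V\otimes_\R\C\,;\ (w,w)=0,\ (w,\bar w)>0\},
\]
and $\Gamma_L$ preserves $\cK$. For $w\in\cK$ and $x\in V$ put $q_w(x)=|(w,x)|^2/(w,\bar w)$. This is the value of $q$ on the projection of $x$ to the positive plane spanned by $\Re w$ and $\Im w$. Thus $2q_w-q$ is positive definite on $V$, and $q$ is negative definite on $V\cap w^\perp$.

\paragraph{The tube domain}
For any cusp $\ell$ and $w\in\cK$ put
\[
Y=\Im\frac{w}{(w,\ell)}\in\ell^\perp/\R\ell,\qquad h=q(Y)=\frac{(w,\bar w)}{4|(w,\ell)|^2}=\frac1{4q_w(\ell)} .
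\]
The space $\ell^\perp/\R\ell$ is Lorentzian, and $Y$ runs through one component $\cC$ of its cone $q>0$. Reduction modulo $\ell$ identifies the slice $(w,\ell)=1$ of $\cK$ with the tube domain over $\cC$.

\section{Weil representation and theta functions}\label{sec:weil}

\paragraph{The input form}
The Weil representation $\rho_L$ is the unitary representation of $\SL_2(\Z)$ on $\C[L'/L]$ given on the standard generators by
\[
\rho_L(T)\mathfrak e_\beta=e(q(\beta))\mathfrak e_\beta,\qquad
\rho_L(S)\mathfrak e_\beta=\frac{i^{m-1}}{\sqrt{|L'/L|}}\sum_{\beta'}e(-(\beta,\beta'))\mathfrak e_{\beta'} .
\]
Write $\tau=u+iv\in\Hp$. Let $f=\sum_\beta f_\beta\mathfrak e_\beta$, with $f_\beta=\sum_{n\in\Z+q(\beta)}c(n,\beta)e(n\tau)$, belong to the space $\mathcal M^!_{1-m,\rho_L}$ of weakly holomorphic forms of weight $1-m$ for $\rho_L$. We assume that
\begin{equation}\label{eq:hyp}
c(n,\beta)\in\Z\ \text{ for }n<0,\qquad\text{and}\qquad c(0,\beta)\in\Q\ \text{ if }m=1 .
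\end{equation}
A form without principal part is constant, and it is zero if $m>1$. Since $\mathcal M^!_{1-m,\rho_L}$ has a basis with rational Fourier coefficients \cite[theorem 5.6]{McG}, all $c(n,\beta)$ are rational.

Let $n_0$ be the least $n$ for which some $c(n,\beta)\neq0$, or $n_0=0$ if $f=0$. Put
\[
\nu=|n_0|,\qquad k=\tfrac12c(0,0),\qquad c(\lambda)=c(q(\lambda),\lambda+L)\quad(\lambda\in L').
\]
The action of $-1\in\SL_2(\Z)$ gives $c(-\lambda)=c(\lambda)$. Note that $c(\lambda)\ne0$ implies $q(\lambda)\ge-\nu$.

\begin{lemma}\label{lem:growth}
We have $\|f(\tau)\|\ll e^{2\pi\nu/v}$ for $v\le1$, and $c(n,\beta)\ll e^{4\pi\sqrt{\nu n}}$ for $n\ge0$.
\end{lemma}
\begin{proof}
Let $v\le1$, and let $\tau'$ be equivalent to $\tau$ and lie in the standard fundamental domain. Then $v\le\Im\tau'\le1/v$. As $v^{(1-m)/2}\|f\|$ is invariant, $\|f(\tau)\|\le\|f(\tau')\|\ll e^{2\pi\nu/v}$. Hence $c(n,\beta)\ll e^{2\pi(nv+\nu/v)}$ uniformly for $0<v\le1$. Take the infimum over $v$.
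\end{proof}

\paragraph{The theta function}
Fix $w\in\cK$ and a cusp $\ell$. For a column $\mathbf x=(s,r)^t\in\R^2$, Siegel's theta function $\Theta(\tau,\mathbf x)$ has the components
\[
\theta_\beta=\sum_{\lambda\in\beta+L}e\bigl(\bar\tau q(\lambda+r\ell)+2iv\,q_w(\lambda+r\ell)-s(\lambda,\ell)\bigr).
\]
For $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, Poisson summation gives the classical law
\[
\Theta(M\tau,M\mathbf x)=(c\tau+d)(c\bar\tau+d)^m\rho_L(M)\Theta(\tau,\mathbf x),
\]
see \cite[theorem 4.1]{Bo98}. Therefore the smooth function
\begin{equation}\label{eq:F}
F(\tau,\mathbf x)=v\sum_\beta f_\beta\overline{\theta_\beta}
=v\sum_{\lambda\in L'}f_\lambda(\tau)\,e\bigl(s(\lambda,\ell)-\tau q(\lambda+r\ell)\bigr)\,e^{-4\pi vq_w(\lambda+r\ell)}
\end{equation}
satisfies $F(M\tau,M\mathbf x)=F(\tau,\mathbf x)$. It is $\Z^2$-periodic in $\mathbf x$, and $F(\tau,0)$ does not depend on $\ell$.

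\section{Heegner divisors and the theta integral}\label{sec:heeg}

For $\lambda\in L'$ with $q(\lambda)<0$, let $\mathbf H(\lambda)$ be the divisor of $z\mapsto\hlf z\lambda$ on $\HU$. The Heegner divisor $\mathbf H(n,\beta)$ is the sum of the $\mathbf H(\lambda)$ over all $\lambda\in\beta+L$ with $q(\lambda)=n$. Thus $\lambda$ and $-\lambda$ are both counted exactly when $2\beta=0$.

Let $\cZ\subset\cK$ be the union of the sets $(w,\lambda)=0$ with $\lambda\ne0$ and $c(\lambda)\ne0$. Let $\cF_t$ be the part $v\le t$ of the standard fundamental domain. For $w\in\cK\setminus\cZ$ define
\[
\Phi(w)=\lim_{t\to\infty}\Bigl(\int_{\cF_t}F(\tau,0)\dm-2k\log t\Bigr),\qquad
\psi(w)=-\frac14\Phi(w)-\frac k2\log(w,\bar w).
\]

\begin{lemma}\label{lem:sing}
The limit exists. Near any $w_0\in\cK$, the function $\psi$ differs by a real analytic function from the finite sum
\[
\frac12\sum_{0\ne\lambda\in L',\ (w_0,\lambda)=0}c(\lambda)\log|(w,\lambda)| .
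\]
\end{lemma}
\begin{proof}
The mean of $F(\tau,0)$ over $u$ is $v\sum_\lambda c(\lambda)e^{-4\pi vq_w(\lambda)}$. So, with $E_1(x)=\int_1^\infty e^{-xv}\,dv/v$,
\[
\Phi(w)=\int_{\cF_1}F(\tau,0)\dm+\sum_{\lambda\ne0}c(\lambda)E_1\bigl(4\pi q_w(\lambda)\bigr),
\]
provided the sum converges absolutely. Treat $w$ and $\bar w$ as independent variables near $w_0$ and $\bar w_0$. Then $\Re(2q_w-q)\ge\varepsilon\|\cdot\|^2$ for some $\varepsilon>0$ and a fixed norm on $V$, so the integral over $\cF_1$ is holomorphic in these variables. If $c(\lambda)\ne0$, then $2\Re q_w(\lambda)\ge\varepsilon\|\lambda\|^2-\nu$, while $c(\lambda)\ll e^{O(\|\lambda\|)}$ by lemma \ref{lem:growth}. Hence, apart from finitely many terms, the sum is a normally convergent series of holomorphic functions. For the remaining terms, use that $E_1(x)+\log x$ is entire.
\end{proof}

The function $\psi$ is real, because $F(-\bar\tau,0)=\overline{F(\tau,0)}$. Since $c(\gamma\lambda)=c(\lambda)$ for $\gamma\in\Gamma_L$, we have
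\begin{equation}\label{eq:inv}
\psi(a\gamma w)=\psi(w)-k\log|a|\qquad(a\in\C^\times,\ \gamma\in\Gamma_L).
\end{equation}

\section{Weyl chambers}\label{sec:weyl}

\paragraph{The products}
Fix a cusp $\ell$ and put $\Lambda=(L'\cap\ell^\perp)/\Z\ell$. Its torsion subgroup $\Lambda_0=(L'\cap\Q\ell)/\Z\ell$ is finite, and $\Lambda/\Lambda_0$ is a lattice of rank $2m$ in $\ell^\perp/\R\ell$. For $\lambda\in\Lambda$ write
\[
(w,\lambda)/(w,\ell)=x_\lambda+iy_\lambda,\qquad x_\lambda\in\R/\Z,\quad y_\lambda=(Y,\lambda).
\]
Splitting $\ell^\perp/\R\ell$ into $\R Y$ and its negative definite complement shows that
\begin{equation}\label{eq:major}
q(\lambda)\le\frac{y_\lambda^2}{4h},\qquad\text{and}\qquad \frac{y_\lambda^2}{2h}-q(\lambda)\ \text{ is positive definite on }\ell^\perp/\R\ell .
\end{equation}
So for each compact subset of $\cC$ there is an $\varepsilon>0$ such that, on this subset,
\begin{equation}\label{eq:y}
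|y_\lambda|\ge\varepsilon\|\lambda\|\quad\text{for all but finitely many $\lambda\in\Lambda$ with $c(\lambda)\ne0$,}
\end{equation}
where $\|\cdot\|$ is now a norm on $\ell^\perp/\R\ell$. In particular the \emph{walls} $y_\lambda=0$, for $q(\lambda)<0$ and $c(\lambda)\ne0$, are locally finite. They cut $\cC$ into open convex cones, the \emph{Weyl chambers}. The Weyl chambers of $\HU$ are their non-empty preimages under $z\mapsto Y(\alpha(z))$, and we denote them by the same letters.

If $\lambda\notin\Lambda_0$ and $c(\lambda)\ne0$, then $y_\lambda$ has no zero on a chamber $W$. We write $(\lambda,W)>0$ if it is positive there, and define
\[
P_W(w)=\prod_{\lambda\in\Lambda,\ (\lambda,W)>0}\bigl(1-e(x_\lambda+iy_\lambda)\bigr)^{c(\lambda)} .
\]
For $q(\lambda)<0$ the exponent is an integer. For $q(\lambda)\ge0$ we have $y_\lambda>0$ on all of $\cC$, and we take the principal branch.

\begin{lemma}\label{lem:conv}
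The series $\sum_{\lambda\in\Lambda}|c(\lambda)|e^{-2\pi|y_\lambda|}$ converges normally for $h>\nu$. On each compact subset of this region, $P_W$ converges normally once finitely many meromorphic factors are set aside.
\end{lemma}
\begin{proof}
Lemma \ref{lem:growth} and \eqref{eq:major} give $c(\lambda)\ll\exp(2\pi|y_\lambda|\sqrt{\nu/h})$, so the first claim follows from \eqref{eq:y}. Now apply \eqref{eq:y} to a connected compact subset of $\cC$ meeting $W$. It shows that $y_\lambda>0$ throughout this subset for all but finitely many factors of $P_W$. This gives the second claim.
\end{proof}

\paragraph{Unfolding}
The next proposition is the only place where we evaluate an integral.

\begin{prop}\label{prop:unfold}
There are a constant $\kappa\in\R$ and a function $\phi:\cC\to\R$, homogeneous of degree one and additive in $f$, such that for every Weyl chamber $W$
\[
\psi(w)=\phi(Y)+\kappa-k\log|(w,\ell)|+\log|P_W(w)|\qquad(Y\in W,\ h>2\nu).
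\]
\end{prop}
\begin{proof}
First, such a $w$ is not in $\cZ$. If $(w,\lambda)=0$ with $\lambda\ne0$ and $c(\lambda)\ne0$, the Cauchy--Schwarz inequality in $V\cap w^\perp$ gives $(\lambda,\ell)^2\le4|q(\lambda)|q_w(\ell)\le\nu/h<1$. Then $\lambda\perp\ell$, and $Y$ would lie on a wall.

Expand $F(\tau,\mathbf x)=\sum_{\mathbf n}F_{\mathbf n}(\tau)e(\mathbf n\mathbf x)$, with $\mathbf n$ running over the rows in $\Z^2$. The invariance of $F$ says that $F_{\mathbf nM}(\tau)=F_{\mathbf n}(M\tau)$. Hence
\begin{equation}\label{eq:poinc}
F(\tau,0)=F_{(0,0)}(\tau)+\sum_{M\in\Gamma_\infty\backslash\SL_2(\Z)}G(M\tau),\qquad G=\sum_{n\ne0}F_{(0,n)},
\end{equation}
where $\Gamma_\infty=\pm T^\Z$. The convergence is normal since $F$ is smooth. In \eqref{eq:F}, integration over $s$ selects the $\lambda\perp\ell$. For these, $4q_w(\lambda+r\ell)=((x_\lambda+r)^2+y_\lambda^2)/h$. The integral over $r$ and the sum over $\Z\ell$ combine to a Gaussian integral, and for all $n\in\Z$ we get
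\begin{equation}\label{eq:Fn}
F_{(0,n)}(\tau)=\sqrt{hv}\;e^{-\pi n^2h/v}\sum_{\lambda\in\Lambda}f_\lambda(\tau)\,e\bigl(nx_\lambda-\tau q(\lambda)\bigr)\,e^{-\pi vy_\lambda^2/h}.
\end{equation}
Taking the mean over $u$ replaces $f_\lambda(\tau)e(-\tau q(\lambda))$ by $c(\lambda)$.

The function $F_{(0,0)}$ depends on $w$ only through $Y$, and it is homogeneous of degree one in $Y$. Its mean over $u$ is $O(\sqrt v)$ for $v\ge1$, by \eqref{eq:y} and lemma \ref{lem:growth}. So its integral over $\cF_t$ has a limit, which is real for the same reason as $\psi$. We call this limit $-4\phi(Y)$.

For $v\le1$, lemma \ref{lem:growth} and \eqref{eq:major} give $G\ll v^{-m}e^{-\pi(h-2\nu)/v}$, so $G$ is integrable near $v=0$. The union of the translates of $\cF_t$ contains $\{1/t\le v\le t\}$ and is contained in $\{v\le t\}$. Hence the integral over $\cF_t$ of the sum in \eqref{eq:poinc} is, up to $o(1)$,
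\[
\int_0^t\!\!\int_0^1G\dm=\sum_{\lambda\in\Lambda}c(\lambda)\sum_{n\ne0}e(nx_\lambda)\int_0^t\sqrt h\,e^{-\pi n^2h/v-\pi vy_\lambda^2/h}\,\frac{dv}{v^{3/2}} .
\]
As $t\to\infty$ the last integral increases to $e^{-2\pi|ny_\lambda|}/|n|$. By lemma \ref{lem:conv} and dominated convergence, the terms with $\lambda\notin\Lambda_0$ tend to
\[
-2\sum_{\lambda\notin\Lambda_0}c(\lambda)\log\bigl|1-e(x_\lambda+i|y_\lambda|)\bigr|=-4\log|P_W(w)|.
\]
For $\lambda\in\Lambda_0$ we have $y_\lambda=0$, and $x_\lambda$ is constant. Substituting $hv$ for $v$, we see that these terms add up to $J(t/h)$, for a function $J$ independent of $w$ and $W$. Since the limit defining $\Phi$ exists, $J(t/h)-2k\log t$ converges. Its limit is then a constant minus $2k\log h$. Altogether,
\[
\Phi=-4\phi(Y)-4\log|P_W|-2k\log h+\text{const},
\]
which is the claim.
\end{proof}

\section{The lift on the tube domain}\label{sec:lift}

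For $a,b\in V$ let $a\wedge b\in\mathfrak{so}(V)$ be the map $x\mapsto(x,a)b-(x,b)a$. The flows of these maps act holomorphically on $\cK$.

\begin{prop}\label{prop:pluri}
The function $\psi$ is pluriharmonic on $\cK\setminus\cZ$.
\end{prop}
\begin{proof}
By lemma \ref{lem:sing}, $\omega=\partial\bar\partial\psi$ extends to a real analytic form on the connected manifold $\cK$. Let $\mathfrak g\subset\mathfrak{so}(V)$ be the Lie subalgebra of elements along which the Lie derivative of $\omega$ vanishes. By analyticity, membership in $\mathfrak g$ can be tested on any non-empty open set.

Let $\ell$ be a cusp. By proposition \ref{prop:unfold}, $\omega=\partial\bar\partial\,\phi(Y)$ on a non-empty open set. For $\mu\perp\ell$, the flow of $\ell\wedge\mu$ fixes $\ell$ and acts trivially on $\ell^\perp/\R\ell$, so it preserves $Y$. Thus $\ell\wedge\mu\in\mathfrak g$.

Choose a second cusp $\ell^*$ with $(\ell,\ell^*)\ne0$, and $\mu\perp\ell,\ell^*$ with $(\mu,\mu)\ne0$. The relation
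\[
[\ell\wedge\mu,\ \ell^*\wedge\mu]=(\mu,\mu)\,\ell\wedge\ell^*
\]
shows that $\ell\wedge\ell^*\in\mathfrak g$. But the flow of $\ell\wedge\ell^*$ consists of the maps $\ell\mapsto a\ell$, $\ell^*\mapsto a^{-1}\ell^*$ with $a>0$, extended by the identity on the orthogonal complement. Such a map multiplies $Y$ by $a$, and therefore multiplies $\partial\bar\partial\,\phi(Y)$ by $a$. Hence $\omega=0$.
\end{proof}

\begin{prop}\label{prop:Psi}
Let $\ell$ be a cusp. On the tube domain $(w,\ell)=1$ there is a meromorphic function $\Psi$ with $\log|\Psi|=\psi$, unique up to a constant of absolute value $1$. For each Weyl chamber $W$ there is a vector $\rho_W\in\ell^\perp$, determined by $\Psi$ modulo $\Z\ell$, with
\begin{equation}\label{eq:prod}
\Psi(w)=e^\kappa\,e\bigl((w,\rho_W)\bigr)P_W(w)\qquad(h>\nu).
\end{equation}
The class of $\rho_W$ modulo $V_\Q$ does not depend on $W$.
\end{prop}
\begin{proof}
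By lemma \ref{lem:sing} and proposition \ref{prop:pluri}, near any $w_0$ the function $e^\psi$ is the absolute value of
\begin{equation}\label{eq:local}
(\text{a holomorphic unit})\cdot\prod_{\lambda\in(L'\setminus\{0\})/\pm1,\ (w_0,\lambda)=0}(w,\lambda)^{c(\lambda)} .
\end{equation}
The exponents are integers, as $q(\lambda)<0$ here. A meromorphic function is determined by its absolute value up to a constant, and the tube domain is simply connected. So these local functions can be scaled to fit together to a function $\Psi$.

By proposition \ref{prop:unfold}, $\phi(Y)$ is pluriharmonic on the tube over the convex set $W\cap\{q>2\nu\}$. So $\phi$ is affine on this set. Being homogeneous, it has the form $-2\pi(Y,\rho_W)$ on $W$. The two sides of \eqref{eq:prod} then have the same absolute value on an open set. After adding a real multiple of $\ell$ to $\rho_W$ they agree there, and hence on the connected region $h>\nu$.

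Finally, only finitely many walls separate two chambers $W$ and $W'$. The identity
\begin{equation}\label{eq:flip}
1-e(-x)=e(\tfrac12-x)\bigl(1-e(x)\bigr)
\end{equation}
therefore gives $P_{W'}=e((w,\mu))P_W$ with $\mu\in V_\Q$.
\end{proof}

For $\gamma\in\Gamma_L$ choose a branch of $(\gamma w,\ell)^k$ on the tube domain. By \eqref{eq:inv} there is a constant $\chi(\gamma)$ of absolute value $1$ with
\begin{equation}\label{eq:chi}
\Psi\bigl(\gamma w/(\gamma w,\ell)\bigr)=\chi(\gamma)\,(\gamma w,\ell)^k\,\Psi(w).
\end{equation}

\section{Comparison of cusps}\label{sec:cusps}

\begin{prop}\label{prop:rat}
We have $\rho_W\in\R\ell+V_\Q$, and $\chi$ has finite order.
\end{prop}

Replacing $f$ by $Nf$ replaces $\Psi,\rho_W,\chi$ by $\Psi^N,N\rho_W,\chi^N$. So in this section we may assume that $c(n,\beta)\in2\Z$ for $n\le0$. Then $k\in\Z$, and $\Psi$ extends to a function on $\cK$ which is homogeneous of degree $-k$. It satisfies $\log|\Psi|=\psi$ and $\Psi(\gamma w)=\chi(\gamma)\Psi(w)$, so $\chi$ is a character.

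We regard each vector $\lambda\in V$ as the function $w\mapsto(w,\lambda)$ on $\cK$. By proposition \ref{prop:Psi}, at \emph{every} cusp $\ell$ we have expansions
\begin{equation}\label{eq:all}
\Psi=e^{\kappa_\ell}\,e(\rho_{\ell,W}/\ell)\,\ell^{-k}\prod_{(\lambda,W)>0}\bigl(1-e(\lambda/\ell)\bigr)^{c(\lambda)} .
\end{equation}
To compare them we use $\eta(\tau)=e(\tau/24)\prod_{n\ge1}(1-e(n\tau))$ and the quotient $g=-i\vartheta_1/\eta$, that is,
\[
g(\tau,\xi)=e\Bigl(\frac\tau{12}-\frac\xi2\Bigr)\prod_{n\ge0}\bigl(1-e(n\tau+\xi)\bigr)\prod_{n\ge1}\bigl(1-e(n\tau-\xi)\bigr).
\]
For $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ there is a root of unity $\epsilon$ such that
\begin{equation}\label{eq:jacobi}
\eta(M\tau)^2=\epsilon\,(c\tau+d)\,\eta(\tau)^2,\qquad
g\Bigl(M\tau,\frac\xi{c\tau+d}\Bigr)=\epsilon\,e\Bigl(\frac{c\,\xi^2}{2(c\tau+d)}\Bigr)g(\tau,\xi),
\end{equation}
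see \cite[chapters 9 and 10]{Ra}.

Call two cusps \emph{adjacent} if they are orthogonal and linearly independent over $\Q$.

\begin{lemma}\label{lem:adj}
Let $\ell_1,\ell_2$ be adjacent and $\rho_j=\rho_{\ell_j,W_j}$. For every isotropic $x\in V_\Q$,
\[
(x,\rho_1)(x,\ell_2)-(x,\rho_2)(x,\ell_1)\in\Q .
\]
\end{lemma}
\begin{proof}
By proposition \ref{prop:Psi} we are free to choose the chambers $W_j$. Consider
\[
w_s=w+s\bigl((w,\ell_1)\ell_2-(w,\ell_2)\ell_1\bigr).
\]
For imaginary $s$ of the appropriate sign, $(w_s,\bar w_s)$ grows linearly with $|s|$, while $(w_s,\ell_j)$ is constant. So there is a non-empty connected open set $U\subset\cK$ on which, for both cusps, $h>\nu$ and $Y$ lies in a chamber $W_j$. For real $s$, passing from $w$ to $w_s$ changes $Y$ at neither cusp.

Put $I=L\cap(\Q\ell_1+\Q\ell_2)$, and write \eqref{eq:all} as $\Psi=e^{\kappa_{\ell_j}}e(\rho_j/\ell_j)A_jB_j$. Here $A_j$ consists of $\ell_j^{-k}$ and the factors with $\lambda\perp I$, and $B_j$ consists of the other factors.

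\emph{The factors $A_j$.} Let $\sim$ denote equality up to a positive constant times $e(R/\ell_1\ell_2)$, where $R$ is a sum of products of two vectors from $V_\Q\cap I^\perp$. For example, $1-e(t)\sim1$ for $t\in\Q\setminus\Z$. No non-zero isotropic vector of $V$ vanishes anywhere on $\cK$. So we can complete $\ell_j$ to a basis $\ell_j^*,\ell_j$ of $I$ for which $\tau_j=\ell_j^*/\ell_j$ takes values in $\Hp$. Then
\[
A_j\sim\Bigl(\frac{\eta(\tau_j)^2}{\ell_j}\Bigr)^{k}\prod_\mu g(\tau_j,\mu/\ell_j)^{c(\mu)/2},
\]
where $\mu$ runs over representatives of the non-zero classes in $(L'\cap I^\perp)/I$. Only finitely many $c(\mu)$ are non-zero, since $q$ is negative definite on $I^\perp/\R I$.

Indeed, the $\lambda\in I$ give the power of $\eta$. The function $g(\tau_j,\mu/\ell_j)$ has one factor $1-e(\pm\lambda/\ell_j)$ for each $\lambda\in\mu+\Z\ell_j^*$, and $c(\lambda)=c(\mu)$. All but finitely many of these factors satisfy $(\pm\lambda,W_j)>0$. Each of the others is either a constant $\sim1$ or is corrected by \eqref{eq:flip}. As $\lambda$ and $-\lambda$ both occur, the exponents add up to $c(\lambda)$.

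The two bases of $I$ differ by an element of $\SL_2(\Z)$. So \eqref{eq:jacobi} gives $A_1\sim A_2$. Hence, for a suitable $R$, the function $e(D)B_1/B_2$ is a positive constant, where
\[
D=\frac{\rho_1}{\ell_1}-\frac{\rho_2}{\ell_2}+\frac R{\ell_1\ell_2}.
\]

\emph{The factors $B_j$.} Define $\log B_j$ by expanding the logarithm of each factor. On the connected set $\{w_s\,;\ w\in U,\ s\in\R\}$, the function
\[
D+\frac1{2\pi i}(\log B_1-\log B_2)
\]
equals a constant $b$ with $\Re b\in\Z$. For each factor of $B_j$, passing from $w$ to $w_s$ adds $\pm(\lambda,\ell_{3-j})s$ to $\lambda/\ell_j$, and $(\lambda,\ell_{3-j})$ is a non-zero integer. So $\log B_j(w_s)$ has mean zero over $-\frac12\le s\le\frac12$. Since $D(w_s)$ is affine in $s$, its mean is $D(w)$. Thus $D=b$ on $U$, that is,
\[
\rho_1\ell_2-\rho_2\ell_1+R=b\,\ell_1\ell_2 .
\]
This polynomial identity extends from $U$ to the irreducible quadric $(w,w)=0$. Evaluate it at $x$ and take real parts.
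\end{proof}

\begin{proof}[Proof of proposition \ref{prop:rat}]
Let $\ell_1$ be a cusp. The non-degenerate space $(V_\Q\cap\ell_1^\perp)/\Q\ell_1$ contains the isotropic vector $\delta\ell_1$, so it is spanned by isotropic vectors. For each isotropic $x\in V_\Q\cap\ell_1^\perp$ outside $\Q\ell_1$ there is therefore a cusp $\ell_2$ adjacent to $\ell_1$ with $(x,\ell_2)\ne0$. The lemma gives $(x,\rho_1)\in\Q$. So $\rho_1$ pairs rationally with all of $V_\Q\cap\ell_1^\perp$. In other words, for every cusp $\ell$,
\[
\rho_{\ell,W}\in t_\ell\,\ell+V_\Q
\]
with a unique $t_\ell\in\R/\Q$, which is independent of $W$. This is the first claim.

Now take $x$ in the lemma orthogonal to neither cusp. It follows that $t_{\ell_1}=t_{\ell_2}$ for adjacent cusps. Any two cusps $\ell_1,\ell_3$ are adjacent or have a common neighbour. If $(\ell_1,\ell_3)\ne0$, the neighbour is a cusp in the isotropic plane $\F\ell_1$ orthogonal to $\ell_3$. If $\ell_3=\pm\ell_1$, it is a cusp in $\Q\delta\ell_1$. Hence $t_\ell$ does not depend on $\ell$.

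Let $\gamma\in\Gamma_L$ and $\chi(\gamma)=e(a)$. Compare \eqref{eq:all} for $\ell,W$ at $w$ with \eqref{eq:all} for $\gamma\ell,\gamma W$ at $\gamma w$. The infinite products coincide, so
\[
\gamma^{-1}\rho_{\gamma\ell,\gamma W}\equiv\rho_{\ell,W}+a\ell\pmod{\Z\ell}.
\]
Thus $t_{\gamma\ell}=t_\ell+a$, which forces $a\in\Q$. So the values of $\chi$ are roots of unity. Arithmetic groups are finitely generated \cite{BHC}, and hence $\chi$ has finite order.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}[{\cite[theorem 8.1]{Ho}}]\label{thm:main}
Let $L$ be an even hermitian lattice of signature $(1,m)$, $m\ge1$, with a primitive isotropic vector $\ell\in L$ and an isotropic vector $\ell'\in L'$ such that $\hlf\ell{\ell'}\ne0$. To each $f\in\mathcal M^!_{1-m,\rho_L}$ satisfying \eqref{eq:hyp} one can attach a meromorphic function $\Xi_f$ on $\HU$ such that:
\begin{enumerate}
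\item $\Xi_f$ is automorphic of weight $c(0,0)/2$ for $\Gamma_L$, with a multiplier system of finite order.
\item Its divisor is
\[
\Div(\Xi_f)=\frac12\sum_{\beta\in L'/L}\ \sum_{n\in\Z+q(\beta),\ n<0}c(n,\beta)\,\mathbf H(n,\beta).
\]
\item For each Weyl chamber $W$ there are a Weyl vector $\rho_f(W)\in K\otimes\Q$ and a constant $C$ of absolute value $1$ with
\begin{equation}\label{eq:main}
\Xi_f(z)=C\,e\Bigl(\frac{\hlf z{\rho_f(W)}}{\hlf{\ell'}\ell}\Bigr)
\prod_{\substack{\lambda\in(L'\cap\ell^\perp)/\Z\ell\\(\lambda,W)>0}}
\Bigl[1-e\Bigl(\frac{\hlf z\lambda}{\hlf{\ell'}\ell}\Bigr)\Bigr]^{c(q(\lambda),\lambda)} .
\end{equation}
Away from the poles, the product converges normally for $\hlf zz>4|\hlf{\ell'}\ell|^2|n_0|$.
\item $\Xi_{f+g}=\Xi_f\,\Xi_g$.
\end{enumerate}
\end{theorem}

\begin{rmk}
In \cite{Ho}, where $e_2$ is taken to lie in $L'$, the same product is indexed by pairs. Let $L_0'=L+(L'\cap\ell^\perp)$. Let $p:L_0'/L\to K'/K$ be induced by the projection $\mu\mapsto\mu_K=\mu-(\mu,e_2)\ell$ on $L'\cap\ell^\perp$. Since $L\cap\ell^\perp=K\oplus\Z\ell$, the map $\mu\mapsto(\mu_K,\mu+L)$ is a bijection from $\Lambda$ to the pairs $(\lambda,\beta)\in K'\times L_0'/L$ with $p(\beta)=\lambda+K$. So the product in \eqref{eq:main} equals the one derived there,
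\[
\prod_{\substack{\lambda\in K'\\(\lambda,W)>0}}\ \prod_{\substack{\beta\in L_0'/L\\p(\beta)=\lambda+K}}
\Bigl[1-e\Bigl(\frac{\hlf z\lambda}{\hlf{\ell'}\ell}+(\beta,e_2)\Bigr)\Bigr]^{c(q(\lambda),\beta)},
\qquad(\beta,e_2)=2\Re\frac{\bar\zeta\hlf\beta{\ell'}}{\bar\delta\hlf\ell{\ell'}} .
\]
\end{rmk}

\begin{rmk}
The condition for $m=1$ in \eqref{eq:hyp} is tacit in \cite{Ho}. Borcherds' theorem, which is applied there, even asks for integral constant terms. Some such condition is necessary: for unimodular $L$ of signature $(1,1)$, a constant $f=a$ lifts to a multiple of $\eta^a$, whose Weyl vector is rational only if $a$ is.
\end{rmk}

\begin{proof}[Proof of the theorem]
Independently of $f$, fix $Y_0\in\cC$ outside the countably many hyperplanes $y_\lambda=0$ with $\lambda\in\Lambda\setminus\Lambda_0$. Let $W_0$ be the chamber containing $Y_0$. Normalize the function $\Psi$ of proposition \ref{prop:Psi} by requiring $\rho_{W_0}\in K\otimes\R$, and define
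\[
\Xi_f(z)=e^{-\kappa}\,\Psi(w),\qquad w=\alpha(z)/\hlf{\ell'}\ell .
\]
By \eqref{eq:alpha} we have
\[
(w,\lambda)=\frac{\hlf z\lambda}{\hlf{\ell'}\ell},\qquad(\gamma w,\ell)=j(\gamma,z),\qquad h=\frac{\hlf zz}{4|\hlf{\ell'}\ell|^2}.
\]
For $\lambda\ne0$ the function $\hlf z\lambda$ does not vanish identically on $\HU$. So \eqref{eq:local} shows that $\Xi_f$ is a non-zero meromorphic function.

\noindent\textit{1)} This is \eqref{eq:chi} together with proposition \ref{prop:rat}.

\noindent\textit{2)} By \eqref{eq:local}, the divisor is $\frac12\sum_{\lambda\in L',\,q(\lambda)<0}c(\lambda)\mathbf H(\lambda)$. Group the terms by $q(\lambda)$ and $\lambda+L$.

\noindent\textit{3)} By proposition \ref{prop:rat} we can write $\rho_W=\rho_f(W)+t\ell$ with $\rho_f(W)\in K\otimes\Q$ and $t\in\R$. Then \eqref{eq:prod} becomes \eqref{eq:main}, with $C=e(t)$. The stated region is $h>\nu$, where the product converges by lemma \ref{lem:conv}.

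\noindent\textit{4)} The vector $\rho_{W_0}$ is determined by $\phi$ near $Y_0$, so it is additive in $f$. The product $P_{W_0}$ runs over the $\lambda$ with $(Y_0,\lambda)>0$, so it is multiplicative in $f$. By \eqref{eq:prod}, $e^{-\kappa}\Psi$ is multiplicative in $f$ for large $h$, and hence everywhere.
\end{proof}

\end{document}
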